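# Sampling Matrices with Prescribed Inner Products on a Sparse Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph on $p$ vertices. We consider the task of drawing a uniformly random $n\times p$ matrix whose columns have prescribed lengths, and prescribed inner products along the edges of $G$. This is the law of the data given the sufficient statistic in a Gaussian graphical model. When the prescribed inner products vanish, it is the random orthogonal representation of Kunszenti-Kovács, Lovász and Szegedy. For $n<p$ the problem carries a nonconvex rank constraint, and to our knowledge no efficient sampler was known for general sparse graphs.

We analyze the Gibbs sampler that re-randomizes one column at a time. First, we show that it solves co-sufficient sampling for every well-conditioned Gaussian graphical model of bounded degree. With $n\gtrsim\log p$ observations, logarithmically many sweeps turn the data into a conditionally independent copy, up to a small error in total variation. Second, for orthogonal representations of graphs of maximum degree $\Delta$, we prove a spectral gap whenever $n\ge3\Delta$, however large $p$ is. This gives a polynomial-time sampler, and an approximation scheme for subgraph densities in the orthogonality graph.

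## 1 Introduction

Let $G=(V,E)$ have $p$ vertices and maximum degree at most $\Delta\ge1$. For a matrix $X$ with columns $X_v\in\mathbb R^n$, $v\in V$, put
$$\Psi(X)=\big(\langle X_u,X_v\rangle:\ u=v\text{ or }uv\in E\big).$$
We want to sample from $\mu_\psi$, the Lebesgue measure conditioned on $\Psi(X)=\psi$.

Two cases are easy. If $G$ is chordal, the columns can be drawn one after another. If $n>p$, the Gram matrix $X^TX$ has a log-concave density on a convex set. Neither observation applies to a grid or an expander with $n\ll p$, and this is the regime of interest in two applications:

1. **Conditional inference.** If the rows of $X$ are independent samples from a centered Gaussian graphical model on $G$, then $\Psi(X)$ is sufficient. Drawing from $\mu_{\Psi(X)}$, known as *co-sufficient sampling*, calibrates any test statistic without estimating a parameter. Lin, Li, Tian and Huang (2023) point out that this is difficult outside special cases. They use a Markov chain to produce exchangeable copies instead, without claiming that it approaches $\mu_\psi$.

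2. **Graph limits.** If the lengths are one and the inner products are zero, $X$ is a homomorphism from $G$ to the orthogonality graph $H_n$ on the unit sphere. Kunszenti-Kovács, Lovász and Szegedy (2021) raise the problem of defining and computing a random such homomorphism. They construct a canonical measure, whose total mass is the density $t(G,H_n)$.

**Question.** *Can $\mu_\psi$ be sampled efficiently on an arbitrary bounded-degree graph when $n$ is much smaller than $p$?*

The natural candidate is the chain of Lin et al., whose step is called *residual rotation*. To update $v$, regress $X_v$ on the columns of its neighbors. Keep the fitted part, and replace the residual by a uniformly random vector of the same length orthogonal to those columns. This preserves $\Psi$ and costs $O(n\Delta^2)$ operations. Throughout, we count exact real operations, including square roots and Gaussian draws.

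## 2 Overview of Results

Our first result answers the question for Gaussian graphical models.

**Theorem 1 (Informal).** *Let the data come from a well-conditioned Gaussian graphical model of bounded degree, with $n\gtrsim\log p$. Then $O(\log np)$ sweeps of residual rotation, started at the data, give a sample close to $\mu_{\Psi(X)}$ in total variation.*

The formal statement is Theorem 3. The algorithm does not use the parameters of the model, and its running time is nearly linear in the size of the data. Neither logarithm can be removed: $\Omega(\log p)$ sweeps may be needed, and polylogarithmic mixing requires $n\gtrsim\log p/\log\log p$ (Proposition 5).

Our second result shows that for orthogonal representations the dimension need not grow with $p$.

**Theorem 2 (Informal).** *If $n\ge3\Delta$, a random homomorphism from $G$ to $H_n$ can be sampled, and $t(G,H_n)$ can be approximated, in polynomial time.*

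The formal statement is Theorem 4. The threshold is within a factor $3/2$ of the best possible, since for $K_{\Delta,\Delta}$ the canonical measure is defined only when $n\ge2\Delta$.

## 3 Prior work

**Conditioning on sufficient statistics:** Diaconis and Sturmfels (1998) introduced general Markov chains on the fibers of discrete exponential families. Diaconis, Holmes and Shahshahani (2013) treat continuous fibers. The existing approaches to our setting avoid sampling the fiber. Besag and Clifford (1989) obtain exchangeable copies from a stationary chain whether or not it mixes, and Lin et al. (2023) follow them. Huang and Janson (2020) construct conditional knockoffs, and Barber and Janson (2022) condition on an approximately sufficient statistic. We know of no earlier mixing bound for residual rotation on general graphs.

**Orthogonal representations:** Lovász, Saks and Schrijver (1989) draw the vectors one at a time, which gives a law that depends on the order. Kunszenti-Kovács et al. (2021) remove this dependence with a weight that has one factor per vertex, and compute densities for special families such as cycles. We use both results, stated as Theorem 6.

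**Gibbs samplers:** The link between Gaussian Gibbs samplers and Gauss–Seidel iteration is classical (Goodman and Sokal, 1989; Amit and Grenander, 1991). Our proof also meets the row-by-row algorithm for covariance selection (Hastie et al., 2009, Algorithm 17.1). Passing from contraction to total variation in a final step is the one-shot coupling of Roberts and Rosenthal (2002).

**Local-to-global bounds:** Bounding a spectral gap by squaring a sum of projections goes back at least to Knabe (1988); see also Caputo (2008) and Kassabov (2011). Recent versions for spin systems, some phrased through maximal correlation, appear in Guo and Zhang (2026), Chen and Liu (2026), and Leake and Li (2026). We use this principle in its standard form. The new ingredient is the correlation bound of Lemma 9.

## 4 Formal results and technical overview

### 4.1 Gaussian graphical models

Partition $V$ into independent sets $I_1,\dots,I_q$, where $q=\Delta+1$. A *round* updates every vertex of one class. A *sweep* performs the $q$ rounds in order, and $\mathcal R$ denotes its transition kernel.

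**Theorem 3 (Main, graphical models).** *For every $\Delta$ and $\lambda>0$ there is a constant $C$ with the following property. Let the rows of $X$ be $n$ independent samples from $N(0,K^{-1})$, where $K_{uv}=0$ for distinct nonadjacent $u,v$, and $K\succeq\lambda\operatorname{diag}(K)$. If $0<\epsilon<1/2$, $n\ge C\log(p/\epsilon)$ and $L\ge C\log(np/\epsilon)$, then*
$$\mathbf E\,d_{TV}\big(\mathcal R^L(X,\cdot),\ \mu_{\Psi(X)}\big)\le\epsilon .$$

**Remark.** An unknown mean is handled by including an intercept in each regression. The column means then stay fixed, and the centered columns follow the same chain in $\mathbf 1^\perp\cong\mathbb R^{n-1}$.

**Remark.** Lin et al. run $L$ sweeps to reach a hub, and then run $J$ independent chains from the hub in the reverse order. The hub has the law of $X$. So, with our ordering of the vertices, Theorem 3 puts the data and the $J$ copies within $J\epsilon$ in total variation of the data and $J$ conditionally independent co-sufficient samples.

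The proof couples two copies $x,x'$ of the chain on the same fiber, and has two parts.

**Contraction:** If the regression coefficients were fixed, the difference $\delta=x-x'$ would follow a Gauss–Seidel iteration and contract. But the coefficients depend on inner products between nonadjacent columns, and the resulting error can be as large as $\delta$ itself. We therefore track the difference $m$ of the two Gram matrices as well. To first order, $m$ follows a second Gauss–Seidel iteration, which does not involve $\delta$. The relevant entries of $m$ decay first, and then $\delta$ does. See Section 7.2.

**Smoothing:** The law after one sweep is in general singular with respect to $\mu_\psi$. For two sweeps, we reorder the underlying integral so that the final state is drawn first. This gives a density that is stable under changes of the starting point. See Section 7.3.

### 4.2 Orthogonal representations

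Write $t(G)=t(G,H_n)$, and let $\mu_G$ be the normalized canonical measure (Section 5.2). The *random-scan chain* updates a uniformly random vertex at each step.

**Theorem 4 (Main, orthogonal representations).** *Let $n\ge3\Delta$ and*
$$\gamma=1-\frac{\Delta}{n-2\Delta+1}>0 .$$
*Then $t(G)<\infty$, and the following hold.*

1. ***Spectral gap:** The random-scan chain has spectral gap at least $\gamma/p$ in $L^2(\mu_G)$.*
2. ***Sampling:** Started from a sequentially drawn representation, it is within $\epsilon$ of $\mu_G$ in total variation after $\lceil(p/\gamma)(|E|+\log(1/\epsilon))\rceil$ steps.*
3. ***Counting:** With probability at least $3/4$, one can compute $t(G)$ within a factor $1\pm\epsilon$ in time polynomial in $n$, $p$ and $1/\epsilon$.*

When $n$ is fixed and $p$ is large, we can no longer discard nearly degenerate neighborhoods by a union bound. Instead we bound the correlation across an edge uniformly over the positions of all other vectors. See Section 8.2.

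## 5 Crash course in fiber measures and projections

### 5.1 Measures on fibers

Let $F:\mathbb R^M\to\mathbb R^k$ be smooth. On the part of a level set where $dF$ is surjective, the *fiber measure* $\Lambda$ is surface measure divided by $\sqrt{\det(dF\,dF^T)}$. If $(F,h)$ is a local coordinate system, then $\Lambda=|\det d(F,h)|^{-1}dh$. When $dF$ is surjective almost everywhere, these measures disintegrate Lebesgue measure, by the coarea formula (Federer, 1969). The Gaussian density in Theorem 3 depends only on $\Psi(X)$. Hence $\mu_\psi$, the normalized fiber measure of $\Psi$, is the conditional law of $X$ for almost every $\psi$.

We need a slightly more general setting. A *system* is a graph whose vertices carry vectors in $\mathbb R^n$, some pinned and some free. We prescribe the squared length of each free vector, and the inner product along each edge with a free endpoint.

Order the free vertices, and let $L_i$ list the vectors at the pinned or earlier neighbors of $i$. The *sequential law* $\nu$ draws each $x_i$ in turn, uniformly from the sphere determined by its length and its inner products with $L_i$. The process is killed if $L_i$ is linearly dependent or this sphere does not have positive radius.

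Let $\operatorname{Det}(L)$ be the square root of the Gram determinant of $L$. If $L$ has $k$ members and $(L,a)$ is linearly independent, put
$$\chi(L,a)=\tfrac12|S^{n-k-1}|\,\frac{\operatorname{dist}(a,\operatorname{span}L)^{\,n-k-2}}{\operatorname{Det}(L)} .$$

**Lemma 1 (Sequential formula).** *On the set of solutions for which every $(L_i,x_i)$ is linearly independent, $\Lambda=\prod_i\chi(L_i,x_i)\,\nu$.*

*Proof.* Let $F_i$ consist of $|x_i|^2$ and the inner products of $x_i$ with $L_i$. Its derivative in $x_i$ is surjective, so we can complete it to local coordinates by functions of $x_i$ alone. The full Jacobian is then block triangular. Thus $\Lambda$ is the iterated product of the fiber measures of the maps $x_i\mapsto F_i$.

Each of these is uniform on its sphere. The linear constraints contribute $1/\operatorname{Det}(L_i)$ to its mass. The remaining constraint $|z|^2=r^2$ in $\mathbb R^{n-k}$ contributes $\frac12|S^{n-k-1}|r^{n-k-2}$. ∎

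### 5.2 The canonical measure on orthogonal representations

A graph is *$n$-sparse* if it contains no $K_{a,b}$ with $a,b\ge1$ and $a+b>n$. This holds whenever $n\ge2\Delta$. Let $a_k$ be the expected length of a standard Gaussian vector in $\mathbb R^k$, and put $\alpha_j=a_{n-j}/a_{n-1}$.

**Theorem 6 (Lovász et al., 1989; Kunszenti-Kovács et al., 2021, Section 3.2).** *Let $n\ge3$ and let $G$ be $n$-sparse. Prescribe unit lengths and zero inner products along edges. For every ordering, the sequential law $\nu$ almost surely produces vectors of which any $n$ or fewer are linearly independent. The measure $\varphi_G=w\,\nu$, where*
$$w=\prod_{v\in V}\frac{\alpha_1\cdots\alpha_{|L_v|}}{\operatorname{Det}(L_v)},$$
*does not depend on the ordering.*

We have rewritten their constants using $|S^{k-1}|/|S^k|=a_k/\sqrt{2\pi}$. The density $t(G)$ is the total mass of $\varphi_G$, and $\mu_G=\varphi_G/t(G)$ when this is finite. By Lemma 1, $\varphi_G$ is proportional to the fiber measure on representations in general position. Since $0<w<\infty$, the sequential laws for different orderings have the same null sets.

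### 5.3 Products of projections

The next lemma is a standard estimate for subspace correction methods (Xu, 1992). Its proof is in Appendix A.

**Lemma 2.** *Let $\Pi_1,\dots,\Pi_q$ be orthogonal projections in a Hilbert space. Suppose every $z$ can be written as $\sum_jz_j$ with $z_j\in\ker\Pi_j$ and $\sum_j\|z_j\|^2\le A\|z\|^2$. Then $\|\Pi_q\cdots\Pi_1\|^2\le1-1/(Aq^2)$.*

## 6 Warmup: a perfect matching

The simplest graph already shows where both logarithms in Theorem 3 come from.

**Proposition 5.** *Let $G$ be a perfect matching, with population correlation $1/2$ on each edge. Let $n\ge2$ and $L\ge1$ depend on $p$. There is an absolute constant $C$ such that the expected distance in Theorem 3 tends to $1$ as $p\to\infty$ if either $L\le\frac1{12}\log p$ or $n\log(CL)\le\log p$.*

*Proof.* Condition on $X$. For an edge $e$, let $r_e$ be the cosine of the angle between its two columns, and let $b_e$ be the direction of the column updated second. Let $\tilde b_e$ be the corresponding direction in the output. The mean of an updated direction is $r_e$ times the direction of its neighbor. So $\mathbf E\tilde b_e=r_e^{2L}b_e$ under the chain, whereas $\mathbf E\tilde b_e=0$ under $\mu_\psi$.

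Put $s=\sum_er_e^{4L}$. The statistic $\sum_er_e^{2L}\langle b_e,\tilde b_e\rangle$ has mean $s$ under the chain and mean $0$ under $\mu_\psi$. The edges are independent under both laws, so both variances are at most $s$. Chebyshev's inequality gives $d_{TV}\ge1-8/s$. It remains to show that $s\to\infty$ in probability.

The event $r_e\ge1/4$ has probability bounded below uniformly in $n$. Hence $s\gtrsim p\,4^{-4L}$ with high probability, which settles the first case.

For the second case, take unit variances and write $X_v=\frac12X_u+\frac{\sqrt3}2Z$. Suppose all coordinates of $X_u$ lie in $[1,2]$ and all coordinates of $Z$ are at most $(6L)^{-1/2}$ in absolute value. Then $r_e^2\ge1-1/(2L)$, so $r_e^{4L}\ge1/4$. This event has probability at least $(CL)^{-n/2}\ge p^{-1/2}$, independently for the $p/2$ edges. ∎

## 7 Graphical models: proof of Theorem 3

**Notation.** In this section $c$, $C$ and the constants in $O(\cdot)$ depend only on $\Delta$ and $\lambda$. A subscript, as in $C_T$, marks any further dependence. We assume $n\ge C$, and $\|\cdot\|$ is the Frobenius norm.

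The chain commutes with rescaling columns, so we may take $K_{vv}=1$. Then $|K_{uv}|\le1$, and the eigenvalues of $K$ lie in $[\lambda,\Delta+1]$. Put $\Sigma=K^{-1}$, $x=X/\sqrt n$ and $S=x^Tx$. For a vertex $v$ with neighborhood $N=N(v)$, define
$$\beta_v(S)=S_{NN}^{-1}S_{Nv},\qquad \rho_v(S)^2=S_{vv}-S_{vN}\beta_v(S).$$
The update at $v$ is
$$x_v^+=x_N\beta_v(S)+\rho_v(S)\,\xi,\qquad \xi=Qg/|Qg|, \tag{1}$$
where $Q$ projects onto $(\operatorname{span}x_N)^\perp$ and $g$ is a fresh standard Gaussian vector. By the Markov property of the model, $\beta_v(\Sigma)=b_v:=-K_{Nv}$ and $\rho_v(\Sigma)=1$.

### 7.1 Staying near the population covariance

Given the other columns, $x_v$ is $x_Nb_v$ plus an isotropic Gaussian vector. This law is invariant under orthogonal maps that fix the columns $x_N$. Each update therefore preserves the Gaussian law of $x$. It also preserves $\Psi$, so it preserves $\mu_\psi$ for almost every $\psi$.

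Let $x'$ be a conditionally independent copy of $x$ given $\Psi(x)$, and run both chains with the same vectors $g$. Primes refer to the second chain. Put
$$\delta=x-x',\qquad m=S-S' .$$
At all times $m$ belongs to the space $\mathcal M$ of symmetric matrices that vanish on the diagonal and on the edges.

For $0<\eta<1$, call an update at $v$ *good* if:

- **(G1)** just before and just after it, all entries of $S-\Sigma$ and $S'-\Sigma$ are at most $\eta$ in absolute value;
- **(G2)** $|\xi-\xi'|\le\eta\|Q-Q'\|$;
- **(G3)** $|\langle\xi,x_w\rangle|\le\eta|x_w|$ and $|\langle\xi,\delta_w\rangle|\le\eta|\delta_w|$ for all $w\ne v$.

**Lemma 3.** *Each update is good with probability at least $1-Cp^2e^{-c\eta^2n}$.*

*Proof.* Both chains have the Gaussian law at every time, so (G1) follows from Bernstein's inequality and a union bound. Given the past, $\xi$ is uniform on the unit sphere of a space of dimension at least $n-\Delta$, which gives (G3).

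For (G2), note that $|\xi-\xi'|\le2|(Q-Q')g|/|Qg|$. We have $|Qg|\ge\sqrt n/2$ except with probability $Ce^{-cn}$. The function $g\mapsto|(Q-Q')g|$ has mean and Lipschitz constant at most $\|Q-Q'\|$. By Gaussian concentration, it exceeds $\frac14\eta\sqrt n\,\|Q-Q'\|$ with probability at most $Ce^{-c\eta^2n}$. ∎

### 7.2 Contraction

Let $\delta^t,m^t$ be the differences after $t$ rounds. The goal of this section is the following deterministic statement.

**Lemma 4 (Contraction).** *There are $T$ and $\eta$, depending only on $\Delta$ and $\lambda$, such that $\|\delta^{t+T}\|\le\frac12\|\delta^t\|$ whenever all updates in the intervening $T$ rounds are good.*

We begin with the two linear iterations. Let $\Gamma_v$ replace the column $\delta_v$ by $\delta_Nb_v$. Let $\Phi_v$ be the map on symmetric matrices that replaces the entries $(v,w)$ and $(w,v)$, for all $w\neq v$, by
$$\Phi_v(S)_{vw}=S_{vN}S_{NN}^{-1}S_{Nw}.$$
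It fixes $\Sigma$, and it never changes a diagonal or edge entry. Let $\Pi_v$ be its derivative at $\Sigma$, restricted to $\mathcal M$. Explicitly,
$$(\Pi_vm)_{vw}=b_v^Tm_{Nw}-b_v^Tm_{NN}\Sigma_{NN}^{-1}\Sigma_{Nw}. \tag{2}$$

For nonadjacent $v$ and $w$, the maps $\Phi_v$ and $\Phi_w$ commute: in either order the $(v,w)$ entry becomes $\beta_v^TS_{N(v)N(w)}\beta_w$. So $\Pi_v$ and $\Pi_w$ commute, and clearly so do $\Gamma_v$ and $\Gamma_w$. Write $\Gamma_I$ and $\Pi_I$ for the products over a class $I$.

**Lemma 5 (Linear iterations).** *There is $\theta\in[\frac12,1)$, depending only on $\Delta$ and $\lambda$, such that the product of the maps $\Gamma_I$ over any $t$ consecutive rounds has operator norm at most $C\theta^t$. The same holds for the maps $\Pi_I$.*

*Proof.* Equip $\mathcal M$ with the inner product $\operatorname{tr}(KmKm')$. Let $\mathcal M_v$ consist of the elements supported on row and column $v$. Then $m-\Pi_vm\in\mathcal M_v$.

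For $S\succ0$, the matrix $\Phi_v(S)$ is the covariance of a Gaussian vector whose coordinate $v$ is a linear function of its neighbors plus independent noise. Hence $(\Phi_v(S)^{-1})_{vw}=0$ for $w\notin N\cup\{v\}$. Differentiating at $\Sigma$ gives $(K(\Pi_vm)K)_{vw}=0$ for these $w$, which says that $\Pi_vm\perp\mathcal M_v$.

Thus $\Pi_v$ is the orthogonal projection with kernel $\mathcal M_v$, and $\Pi_I$ is the orthogonal projection with kernel $\sum_{v\in I}\mathcal M_v$. Likewise, for the inner product $\operatorname{tr}(\delta K\delta'^T)$, the map $\Gamma_I$ is the orthogonal projection whose kernel consists of the matrices supported on the columns in $I$.

Both norms are equivalent to the Frobenius norm, with constants depending only on $\Delta$ and $\lambda$. Split $\delta$ by the class of each column. Split $m$ by assigning each entry $(v,w)$ to the earlier of the classes of $v$ and $w$. These splittings are orthogonal for the Frobenius norm, so Lemma 2 applies to a sweep with $A=C$. Iterating and converting back to the Frobenius norm gives the claim. ∎

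Next we compare one round with its linearization. Let $m^{[r]}$ be obtained from $m$ by keeping only the entries whose indices are at graph distance at most $r$.

**Lemma 6 (One round).** *Let $\eta\le c$. If all updates in a round on the class $I$ are good, then*
$$\delta^+=\Gamma_I\delta+f,\qquad m^+=\Pi_Im+e,$$
*where $e\in\mathcal M$ and*
$$\|f\|\le C\|m^{[2]}\|+C\eta\|\delta\|,\qquad \|e^{[r]}\|\le C_r\eta\|\delta\|\quad\text{for every }r.$$
*Moreover $\|\delta^+\|\le C\|\delta\|$.*

*Proof.* Consider the update at $v$. Put $d_v=\sum_{u\in N}|\delta_u|$ and $\omega_v=\|m_{NN}\|$. We have
$$m_{uw}=\langle\delta_u,x_w\rangle+\langle x'_u,\delta_w\rangle, \tag{3}$$
so $|m_{uw}|\le C(|\delta_u|+|\delta_w|)$ and $\omega_v\le Cd_v$.

By (G1), the eigenvalues of $S_{NN}$ and $S'_{NN}$ lie in $[c,C]$. Also $\beta_v=b_v+O(\eta)$ and $\rho_v=1+O(\eta)$ in both chains. The two chains share $S_{Nv}$ and $S_{vv}$, so
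$$|\beta_v-\beta'_v|+|\rho_v-\rho'_v|\le C\omega_v .$$
From $Q=\mathrm{Id}-x_NS_{NN}^{-1}x_N^T$ we get $\|Q-Q'\|\le Cd_v$. Subtracting the two copies of (1) and using (G2),
$$\delta_v^+=\delta_N\beta_v+x'_N(\beta_v-\beta_v')+(\rho_v-\rho'_v)\xi+\rho'_v(\xi-\xi')=\delta_Nb_v+O(\omega_v+\eta d_v).$$
In particular $|\delta_v^+|\le Cd_v$. The quantities $d_v$ and $\omega_v$ do not change during the round, and $\sum_v\omega_v^2\le\Delta\|m^{[2]}\|^2$. This proves the bounds on $f$ and $\delta^+$.

For $w\ne v$, equation (1) gives $S^+_{vw}=\Phi_v(S)_{vw}+\rho_v\langle\xi,x_w\rangle$. Between the two chains, the last term differs by
$$(\rho_v-\rho_v')\langle\xi,x_w\rangle+\rho'_v\langle\xi,\delta_w\rangle+\rho'_v\langle\xi-\xi',x'_w\rangle=O\big(\eta(d_v+|\delta_w|)\big),$$
by (G2) and (G3). The entry $\Phi_v(S)_{vw}$ is a smooth function of boundedly many entries of $S$. On the segment from $S'$ to $S$, its derivative is within $O(\eta)$ of the derivative at $\Sigma$. Together with (3), this gives
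$$m^+_{vw}=(\Pi_vm)_{vw}+O\big(\eta(d_v+|\delta_w|)\big).$$

During the round an entry $(v,w)$ is modified at most twice. By (2), if $w$ is updated after $v$, it inherits earlier errors only from the entries $(v,u)$ with $u\in N(w)$. Hence $|e_{vw}|\le C\eta\sum_u|\delta_u|$, where $u$ ranges over the vertices within distance one of $v$ or $w$. Each $u$ occurs in this sum for at most $C_r$ pairs $(v,w)$ at distance at most $r$. ∎

*Proof of Lemma 4.* Start the clock at $0$, and put $R=2T+2$. We will choose $T$ first and $\eta$ second.

The first step is a bound on $(m^0)^{[R]}$ whose constant does not depend on $R$. Take $\eta$ so small that $|B|\eta\le1/\lambda$ for every ball $B$ of radius $R$ in $G$. By (G1), the operator norms of $S_{BB}$ and $S'_{BB}$ are at most $2/\lambda$. For the ball centered at $u$, this gives
$$\sum_{w\in B}\langle\delta_u,x_w\rangle^2\le\frac2\lambda|\delta_u|^2,$$
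and the same holds for $x'$. Summing over $u$ and using (3),
$$\|(m^0)^{[R]}\|\le C\|\delta^0\|. \tag{4}$$

By (2), $(\Pi_Im)^{[r]}$ depends only on $m^{[r+2]}$. To compute $(m^t)^{[2]}$ for $t\le T$ from the recursion in Lemma 6, we may therefore truncate $m^0$ and all the errors $e$ at distance $R$. We also have $\|\delta^t\|\le C_T\|\delta^0\|$. Lemma 5 and (4) now give
$$\|(m^t)^{[2]}\|\le(C\theta^t+C_T\eta)\|\delta^0\| .$$

Insert this into the recursion for $\delta$ and apply Lemma 5 again:
$$\|\delta^T\|\le C\theta^T\|\delta^0\|+\sum_{t<T}C\theta^{T-1-t}(\theta^t+C_T\eta)\|\delta^0\|\le(CT\theta^T+C_T\eta)\|\delta^0\| .$$
Choose $T$ with $CT\theta^T\le1/4$, and then decrease $\eta$ until $C_T\eta\le1/4$. ∎

### 7.3 From distance to total variation

**Lemma 7 (Smoothing).** *There is a function $\zeta\ge0$, with $\mathbf E\zeta(x)\le Cp^3e^{-cn}$ under the Gaussian law, such that whenever $\Psi(x)=\Psi(x')$,*
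$$d_{TV}\big(\mathcal R^2(x,\cdot),\mathcal R^2(x',\cdot)\big)\le\zeta(x)+Cnp\|x-x'\| .$$

*Proof.* Let $\psi=\Psi(x)$, and let $y$ and $z$ be the states after one and two sweeps. Write $u<v$ if $u$ is updated before $v$. The vectors $y_v,z_v$ have squared length $\psi_{vv}$, and each edge with $u<v$ satisfies
$$\langle y_u,x_v\rangle=\langle y_u,y_v\rangle=\langle z_u,y_v\rangle=\langle z_u,z_v\rangle=\psi_{uv}.$$
This is a system in which $x$ is pinned.

*Step 1: changing the order.* The chain draws all of $y$ and then all of $z$. With $u$ ranging over the neighbors of $v$, the lists for $y_v$ and $z_v$ are
$$L^1_v=(y_u:u<v;\ x_u:u>v),\qquad L^2_v=(z_u:u<v;\ y_u:u>v).$$
If we draw all of $z$ first, the lists for $y_v$ and $z_v$ are instead
$$L^3_v=(y_u,z_u:u<v;\ x_u:u>v),\qquad L^4_v=(z_u:u<v).$$

Call $(y,z)$ *regular* if all the lists $(L^3_v,y_v)$ and $(L^2_v,z_v)$ are linearly independent. These contain $(L^1_v,y_v)$ and $(L^4_v,z_v)$. Apply Lemma 1 in both orders. On the regular set, the law of the chain has density
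$$W(x,y,z)=\prod_v\frac{\chi(L^3_v,y_v)\,\chi(L^4_v,z_v)}{\chi(L^1_v,y_v)\,\chi(L^2_v,z_v)}$$
with respect to the second sequential law. Set $W=0$ off the regular set, and when that process is killed.

In the second order, $z$ is drawn from a measure $\nu(dz)$ that depends only on $\psi$. We then generate each $y_v$ from $L^3_v$ as in (1), using the prescribed inner products, the projection $Q_v$ onto $(\operatorname{span}L^3_v)^\perp$, and an independent Gaussian vector $g_v$. Let $y'$ be generated from $x'$ with the same $z$ and $g$, and put $W'=W(x',y',z)$. Then $\mathcal R^2(x,dz)\ge(\mathbf E_gW)\,\nu(dz)$, and similarly for $x'$. Therefore
$$1-d_{TV}\ge\int\mathbf E_g\min(W,W')\,\nu(dz). \tag{5}$$

*Step 2: a likely event.* Let $\mathcal E$ be the event that, for every $v$, the Gram matrices of $(L^3_v,y_v)$ and $(L^2_v,z_v)$ have eigenvalues in $[c,C]$, and $|g_v|\le2|Q_vg_v|$. Put
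$$\zeta(x)=1-\int\mathbf E_g[W\mathbf 1_{\mathcal E}]\,\nu(dz).$$
The ratios $|Q_vg_v|/|g_v|$ are independent of $(y,z)$, because only the directions of the vectors $Q_vg_v$ are used. Each ratio is below $1/2$ with probability at most $Ce^{-cn}$. So it suffices to check the eigenvalue conditions along the chain started from a Gaussian $x$.

The lists $(L^1_v,y_v)$ and $(L^2_v,z_v)$ are parts of states of the chain, so (G1) controls them. The list $(L^3_v,y_v)$ is obtained from $(L^1_v,y_v)$ by adding at most $\Delta$ vectors $z_u$. Add them in the order in which the chain creates them.

Each $z_u$ is a combination of the current neighbors of $u$ plus $\rho_u\xi$, and $\rho_u\ge1/2$ under (G1). Those neighbors and the vectors already in the list span a space of dimension at most $3\Delta+1$, determined before $\xi$ is drawn. Except with probability $Ce^{-cn}$, the distance from $\xi$ to this space is at least $1/2$. In that case, adding $z_u$ multiplies $\operatorname{Det}$ by at least $1/4$. All the vectors have bounded length, so the eigenvalue bounds follow. A union bound gives $\mathbf E\zeta\le Cp^3e^{-cn}$.

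*Step 3: comparing the densities.* We may assume $\|x-x'\|\le c$, since otherwise the lemma is trivial. On $\mathcal E$, the vector $y_v$ is a $C$-Lipschitz function of $L^3_v$ in a neighborhood of radius $c$. Induction over the $q$ classes shows that $y'$ is defined, that $(y',z)$ is regular for $x'$, and that $|y_v-y'_v|\le C\|x-x'\|$ for all $v$.

In these neighborhoods each $\log\chi$ is $Cn$-Lipschitz. Hence $W'\ge W\exp(-Cnp\|x-x'\|)$ on $\mathcal E$. Substituting into (5) finishes the proof. ∎

### 7.4 Putting components together

Fix $T$ and $\eta$ from Lemma 4. By stationarity, $\mu_\psi=\int\mathcal R^L(x',\cdot)\,\mu_\psi(dx')$. By convexity, it suffices to bound the expected distance between $\mathcal R^L(x,\cdot)$ and $\mathcal R^L(x',\cdot)$.

Couple the first $L-2$ sweeps as in Section 7.1. By Lemma 3, all these updates are good except with probability $CLp^3e^{-cn}$. In that case $\|\delta^0\|\le C\sqrt p$, and Lemma 4 reduces the distance to $C\sqrt p\,e^{-cL}$. The state of the first chain is still Gaussian, so Lemma 7 applies to the last two sweeps:
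$$\mathbf E\,d_{TV}\big(\mathcal R^L(x,\cdot),\mu_{\Psi(x)}\big)\le C\big(np^{3/2}e^{-cL}+Lp^3e^{-cn}\big).$$

Take $L=\lceil C_1\log(np/\epsilon)\rceil$, with $C_1$ large enough to make the first term at most $\epsilon/2$. The second term is at most $\epsilon/2$ once $n\ge C_2\log(p/\epsilon)$. The distance to a stationary law does not increase with time, so the bound holds for all larger $L$. This proves Theorem 3. ∎

## 8 Orthogonal representations: proof of Theorem 4

**Notation.** Assume $n\ge3\Delta$, and let $P_A$ denote orthogonal projection onto $A$. For an edge $uv$, put
$$A=\{x_w:w\in N(u)\setminus v\}^\perp,\qquad B=\{x_w:w\in N(v)\setminus u\}^\perp .$$
Then $r:=\dim(A\cap B)\ge n-2\Delta+2\ge3$.

The weight in Theorem 6 does not involve the last vector. Placing any given vertex last shows that, under the canonical measure, its vector is conditionally uniform on the unit sphere orthogonal to its neighbors. So residual rotation is the Gibbs sampler for $\mu_G$.

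### 8.1 Total mass and a warm start

**Lemma 8.** *The density $t(G)$ is finite. For an edge $uv$, the variable $Y=1/|P_Bx_u|$ under $\mu_{G-uv}$ satisfies*
$$\frac{t(G)}{t(G-uv)}=\alpha_{\deg v}\,\mathbf EY,\qquad Y\ge1,\qquad\mathbf EY^2\le3 .$$
*Every sequential law satisfies $d\nu/d\mu_G\le e^{|E|}$.*

*Proof.* The edgeless graph has density $1$, and we induct on $|E|$. Place $v$ last. The sequential laws of $G$ and $G-uv$ agree on the other vectors. Since
$$\operatorname{Det}(x_{N(v)})=\operatorname{Det}(x_{N(v)\setminus u})\,|P_Bx_u|, \tag{6}$$
the two weights differ by the factor $\alpha_{\deg v}Y$. This gives the formula for the ratio.

Under $\mu_{G-uv}$, the vector $x_u$ is conditionally uniform on the unit sphere of $A$. Therefore
$$\mathbf EY^2\le\mathbf E|P_{A\cap B}x_u|^{-2}=\mathbf E\,\frac{\dim A-2}{r-2}\le\frac{n-2}{n-2\Delta}\le3 .$$

Finally, $k-1\le a_k^2\le k$ implies $1/2\le\alpha_j^2\le1$ for $1\le j\le\Delta$. Thus $t(G)\le3^{|E|/2}$ and $w\ge2^{-|E|/2}$. It follows that $d\nu/d\mu_G=t(G)/w\le6^{|E|/2}\le e^{|E|}$. ∎

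### 8.2 Correlation across an edge

The *maximal correlation* of two random variables $a,b$ is the supremum of $\mathbf Ef(a)g(b)$ over functions with mean zero and variance one.

**Lemma 9.** *Let $uv$ be an edge. Conditionally on almost every value of the other vectors, the maximal correlation of $x_u$ and $x_v$ under $\mu_G$ is at most $1/(r-1)$.*

The bound depends on $A$ and $B$ only through the dimension of their intersection. The other angles between them play no role.

*Proof.* Write $a=x_u$ and $b=x_v$, and place $u,v$ last in that order. By (6), $a$ has density proportional to $1/|P_Ba|$ on the unit sphere of $A$. Given $a$, the vector $b$ is uniform on the unit sphere of $B\cap a^\perp$. The opposite order gives the symmetric description.

*Step 1: removing the null directions.* Let $A_0=P_AB$ and $B_0=P_BA$. Let $\bar a$ and $\bar b$ be the directions of $P_{A_0}a$ and $P_{B_0}b$. The law of $b$ given $a$ depends only on $\bar a$, and symmetrically. So in $\mathbf Ef(a)g(b)$ we may replace $f$ and $g$ by their conditional expectations given $\bar a$ and $\bar b$, which does not increase their variances.

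The pair $(\bar a,\bar b)$ has the description above with $A_0,B_0$ in place of $A,B$, and $A_0\cap B_0=A\cap B$. We may therefore assume that $M=P_B|_A$ is invertible. It is a contraction, it is the identity on $A\cap B$, and $M^*=P_A|_B$.

*Step 2: two isotropy bounds.* Put $\sigma=Ma/|Ma|$ and $\tau=M^*b/|M^*b|$. Given $a$, the vector $\tau$ is the direction of a centered Gaussian vector with covariance $M^*P_{B\cap a^\perp}M$. This covariance is at most the identity. It equals the identity on $A\cap B\cap a^\perp$, which has dimension at least $r-1$. By Lemma 11 in the appendix, and by symmetry,
$$\mathbf E[\tau\tau^T\mid a]\preceq\frac{\mathrm{Id}}{r-1},\qquad \mathbf E[\sigma\sigma^T\mid b]\preceq\frac{\mathrm{Id}}{r-1}. \tag{7}$$

*Step 3: contraction of a weighted gradient.* For smooth $g$, let $\mathcal Tg(a)=\mathbf E[g(b)\mid a]$. This is the average of $g$ over the unit sphere of $B\cap\sigma^\perp$, and it is smooth in $a$.

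Move $a$ with unit tangent velocity $e$. Then $\dot\sigma$ is the component of $Me/|Ma|$ orthogonal to $\sigma$. The infinitesimal rotation $\dot\sigma\sigma^T-\sigma\dot\sigma^T$ carries $\sigma^\perp$ along, and moves $b\in\sigma^\perp$ with velocity $-\langle\dot\sigma,b\rangle\sigma$. Hence
$$|Ma|\,\partial_e\mathcal Tg(a)=-\mathbf E\big[\langle e,\tau\rangle\,|M^*b|\,\langle\sigma,\nabla g(b)\rangle\,\big|\,a\big].$$
Cauchy–Schwarz and the first bound in (7) give
$$|Ma|^2|\nabla\mathcal Tg(a)|^2\le\frac1{r-1}\,\mathbf E\big[|M^*b|^2\langle\sigma,\nabla g(b)\rangle^2\,\big|\,a\big].$$
Now take expectations, condition on $b$ instead, and use the second bound in (7):
$$\mathbf E\,|Ma|^2|\nabla\mathcal Tg(a)|^2\le\frac1{(r-1)^2}\,\mathbf E\,|M^*b|^2|\nabla g(b)|^2 . \tag{8}$$
The symmetric inequality holds for the adjoint $\mathcal T^*$.

*Step 4: from gradients to variances.* We use the usual spectral argument for reversible chains (see Chen, 1998). Since $M$ is invertible, the weights and marginal densities in (8) are bounded above and away from zero. Iterating (8) and applying the Poincaré inequality on the sphere gives, for smooth $g$ of mean zero,
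$$\|(\mathcal T^*\mathcal T)^jg\|_2^2\le C_{M,g}\,(r-1)^{-4j}\qquad\text{for all }j .$$
So the spectral measure of $g$ for $\mathcal T^*\mathcal T$ is supported in $[0,(r-1)^{-2}]$, whatever the value of $C_{M,g}$. Such $g$ are dense among the functions of mean zero. Hence $\|\mathcal T\|\le1/(r-1)$ on that subspace, which is the claim. ∎

### 8.3 Irreducibility

Let $\mathbf E_v$ denote conditional expectation given all vectors except $x_v$. Put $h_v=\mathrm{Id}-\mathbf E_v$ and $H=\sum_vh_v$.

**Lemma 10.** *The kernel of $H$ consists of the constants.*

*Proof.* Let $Hf=0$, so that each update almost surely leaves $f$ unchanged. Suppose $f$ is almost surely a function of the vectors outside a set $U$. Take $v\notin U$, and put $Z=V\setminus(U\cup\{v\})$. We show that $f$ is almost surely a function of $x_Z$. The lemma then follows by induction from $U=\emptyset$.

Add to $G$ a twin $v'$ that has the same neighbors as $v$. Any $K_{a,b}$ in the new graph has $a+b\le2\Delta+1\le n$, so Theorem 6 applies to it. If $v'$ is placed last, then $x_{v'}$ is the result of an update at $v$. Hence $f(x_Z,x_v)=f(x_Z,x_{v'})$ almost surely.

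All sequential laws have the same null sets, so this identity also holds for the ordering $Z,v,v',U$. In that ordering, $x_v$ and $x_{v'}$ are independent and identically distributed given $x_Z$. So $f$ is almost surely determined by $x_Z$. ∎

### 8.4 Putting components together

**Spectral gap.** If $u$ and $v$ are nonadjacent, placing them last shows that their vectors are conditionally independent given the rest. The projections $h_u,h_v$ then commute, and $h_uh_v\succeq0$.

Let $uv$ be an edge, and put $\kappa=1/(n-2\Delta+1)$. Condition on the other vectors, and restrict to functions of mean zero. By Lemma 9, any $f$ and $g$ in the ranges of $\mathbf E_u$ and $\mathbf E_v$ satisfy $\|f+g\|^2\le(1+\kappa)(\|f\|^2+\|g\|^2)$. Equivalently, $\|\mathbf E_u+\mathbf E_v\|\le1+\kappa$. So the nonzero spectrum of $h_u+h_v$ is at least $1-\kappa$, and $(h_u+h_v)^2\succeq(1-\kappa)(h_u+h_v)$. Expanding the square and averaging over the conditioning,
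$$h_uh_v+h_vh_u\succeq-\kappa(h_u+h_v).$$
Summing over all pairs gives
$$H^2\succeq H-\kappa\sum_{uv\in E}(h_u+h_v)\succeq(1-\Delta\kappa)H=\gamma H .$$
With Lemma 10, this shows that $H\succeq\gamma\,\mathrm{Id}$ on functions of mean zero. The random-scan kernel is $\mathrm{Id}-H/p$, which is positive semidefinite. Part 1 follows.

**Sampling.** By Lemma 8, the initial $\chi^2$ divergence is at most $e^{|E|}$. After $k$ steps the total variation distance is therefore at most $\frac12e^{|E|/2-\gamma k/p}$. This gives part 2.

**Counting.** We use the edge-by-edge reduction familiar from colorings (Jerrum, 1995). Delete the edges one at a time. Lemma 8 writes $t(G)$ as an explicit constant times a product of $|E|$ means $\mathbf EY$, and each satisfies $\operatorname{Var}Y\le2(\mathbf EY)^2$.

Estimate each mean from $k=\lceil32|E|/\epsilon^2\rceil$ independent samples, where we may assume $\epsilon\le1$. With exact samples, the product has relative variance at most $(1+2/k)^{|E|}-1\le\epsilon^2/8$. By Chebyshev's inequality, it misses by more than a factor $1\pm\epsilon$ with probability at most $1/8$. Now generate each sample by part 2, with total variation error $1/(8k|E|)$. This adds at most $1/8$ to the failure probability and proves part 3. ∎

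## 9 Conclusion

Residual rotation samples matrices with prescribed sparse inner products in logarithmic dimension for well-conditioned Gaussian data, and in constant dimension for orthogonal representations.

Three questions remain. Theorem 3 starts from data drawn from the model, and does not address arbitrary starting points. Its constant is at least exponential in $\Delta$ in our proof, because (4) controls entire balls of the graph, and a polynomial dependence would be valuable. Finally, we do not know whether the spectral gap in Theorem 4 persists for $2\Delta<n<3\Delta$.

## A Helper Lemmas about Projections and Gaussian Vectors

*Proof of Lemma 2.* Put $z^0=z$ and $z^j=\Pi_jz^{j-1}$. By Pythagoras,
$$D:=\|z\|^2-\|z^q\|^2=\sum_j\|z^{j-1}-z^j\|^2 ,$$
so $\|z-z^j\|\le\sqrt{qD}$ for every $j$. Since $z^j\perp z_j$,
$$\|z\|^2=\sum_j\langle z-z^j,z_j\rangle\le\sqrt{qD}\,\sqrt{qA}\,\|z\| .$$
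Hence $D\ge\|z\|^2/(Aq^2)$. ∎

**Lemma 11 (Gaussian directions).** *Let $z$ be a nonzero centered Gaussian vector whose largest covariance eigenvalue has multiplicity at least $k$. Then $\mathbf E[zz^T/|z|^2]\preceq\mathrm{Id}/k$.*

*Proof.* Work in an eigenbasis of the covariance, with eigenvalues $s_i$. By sign symmetry the matrix is diagonal. Using $|z|^{-2}=\int_0^\infty e^{-t|z|^2}dt$, its $i$-th entry is
$$\int_0^\infty\frac{s_i}{1+2ts_i}\prod_j(1+2ts_j)^{-1/2}\,dt .$$
These entries are ordered in the same way as the $s_i$, and they sum to one. The largest occurs at least $k$ times, so it is at most $1/k$. ∎
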